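\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\tfr}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bX}{\mathbf X}
\newcommand{\Xaff}{\mathbf X^{\mathrm{aff}}}
\newcommand{\Gad}{G_{\mathrm{ad}}}
\newcommand{\alc}{\overline{\mathbf a}_0}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A formula for the ``wonderful'' Bruhat--Tits group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

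\begin{abstract}
We obtain the Bruhat--Tits group schemes of Balaji and Pandey, on the
wonderful compactification and on its loop analogue, as schemes of graded
homomorphisms from $k[G]$ to an algebra of line bundles. No coverings,
parabolic bundles or gluing are needed. The classifying property first stated
for these group schemes fails on strata of codimension at least two, as those
authors have acknowledged. We prove the corrected property for all curves, and
we recover the original one on a blow-up of the wonderful compactification.
\end{abstract}

\subjclass[2020]{14L15, 14M27}
\keywords{Bruhat--Tits group scheme, concave function, wonderful
compactification, loop group}
\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field and $G$ a simply connected, almost
simple $k$-group of rank $\ell$, with adjoint group $\Gad$. This note gives
one short construction of Bruhat--Tits group schemes on
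\begin{itemize}
\item the wonderful compactification $\bX$ of $\Gad$ \cite{DP};
\item Solis's embedding $\Xaff$ of the adjoint affine Kac--Moody group
$\Gad^{\mathrm{aff}}$ \cite{So};
\item the iterated blow-up $\widetilde\bX$ of $\bX$ along its boundary strata.
\end{itemize}

\subsection{Wonderful embeddings and parahoric group schemes}

The boundary divisors $D_\alpha$ of $\bX$ are indexed by the set $S$ of simple
roots. The strata are indexed by the subsets $I\subset S$, as are the standard
parahoric group schemes $\cG^{\mathrm{st}}_I$ over $k[[z]]$. The main theorem
of Balaji and Pandey \cite[Theorem 1.1]{BP21} asserts that a certain Lie
algebra bundle $\cR$ on $\bX$ integrates to an affine group scheme which
restricts to $\cG^{\mathrm{st}}_I$ on a curve transversal to the stratum of
type $I$. Their Theorem 1.2 is the analogue for $\Xaff$.

\emph{As printed, the assertion about restrictions is false for $|I|\ge2$.}
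For $G=\mathrm{SL}_3$ and local equations $x,y$ of the two divisors, $\cR$
consists of the traceless matrices in
\[
\begin{pmatrix}\cO&\cO&\cO\\ x\cO&\cO&\cO\\ xy\cO&y\cO&\cO\end{pmatrix}.
\]
On the curve $x=y=z$ the corner entry is divisible by $z^2$, so one does not
get the Iwahori algebra. Proposition \ref{nogo} shows that no other choice of
bundle helps. The inaccuracy was noticed by Heinloth and is recorded in the
acknowledgments of \cite{BP24}. In that paper, which subsumes \cite{BP21}, the
parahoric on a deeper stratum is replaced by the group scheme of a sum of
concave functions; see \cite[Theorems 1.3, 1.5 and \S10]{BP24}. This corrected
theorem is the one we prove on $\bX$ and $\Xaff$.

The proof in \cite{BP21}, developed further in \cite{BP24}, puts a parabolic
structure on $\cR$ and converts it into an equivariant bundle on a Kawamata
cover. It then applies the theorem of Balaji and Seshadri \cite{BS} in
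codimension one, extends across codimension two, and descends by Weil
restriction and invariants. The recent construction by dilatations \cite{BP26}
takes this case as its starting point.

\subsection{The main results}

For a rational point $\theta$ of the apartment and a root $r\in\Phi$, put
$f_\theta(r)=-\lfloor r(\theta)\rfloor$. Let $\cG_f$ be the Bruhat--Tits group
scheme of a concave function $f$, so that $\cG_{f_\theta}$ is the parahoric
group scheme of $\theta$. Let $\alc$ be the closed fundamental alcove, with
vertices $\theta_\alpha$ for $\alpha\in\mathbb S=S\cup\{\alpha_0\}$.

By an \emph{arc} we mean a $k$-morphism $c$ from the spectrum of a discrete
valuation ring which sends the generic point off the boundary. Its
\emph{contact order} $n_\alpha(c)$ is the valuation of a local equation of
$D_\alpha$. An arc over $k[[z]]$ is \emph{standard of type $I$} if
$n_\alpha(c)$ is $1$ for $\alpha\in I$ and $0$ otherwise. The formal
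neighbourhoods $U_{z_I}\subset C_I$ of \cite{BP21} are standard of type $I$.

\subsubsection{The wonderful compactification}
Given rational points $\vt_\alpha\in\alc$ for $\alpha\in S$, set
\begin{equation}\label{R}
\cR_\vt=(\tfr\otimes\cO)\oplus\bigoplus_{r\in\Phi}
\gfr_r\otimes\cO\Bigl(\sum_\alpha\lfloor r(\vt_\alpha)\rfloor D_\alpha\Bigr),
\end{equation}
with the bracket induced from $\gfr=\Lie G$.

\begin{thm}\label{mainX}
There is a smooth affine group scheme $\cG_\bX$ over $\bX$ with connected
fibres, equal to $G\times\Gad$ over $\Gad$, such that:
\begin{enumerate}
\item $\Lie\cG_\bX\simeq\cR_\vt$;
\item for every arc $c$ we have $c^*\cG_\bX\simeq\cG_f$, where
$f=\sum_\alpha n_\alpha(c)f_{\vt_\alpha}$.
\end{enumerate}
In particular $\cG_\bX$ is the parahoric group scheme of $\vt_\alpha$ over the
local ring at the generic point of $D_\alpha$. If
$\vt_\alpha=\theta_\alpha/(\ell+1)$, then $\cR_\vt$ is the bundle $\cR$ of
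\cite{BP21}, and $\cG_\bX$ restricts to $\cG^{\mathrm{st}}_{\{\alpha\}}$ on
every standard arc of type $\{\alpha\}$.
\end{thm}

There is no restriction on the characteristic.

\subsubsection{The loop group embedding}
Here $k=\mathbb C$, as in \cite{So}. The boundary divisors are indexed by
$\mathbb S$. Let $\mathbf R$ be given by \eqref{R} with
$\vt_\alpha=\theta_\alpha$ for $\alpha\in\mathbb S$.

\begin{thm}\label{mainaff}
There is a smooth affine group scheme $\cG_{\Xaff}$ over $\Xaff$ with connected
fibres, constant with fibre $G$ over $\Gad^{\mathrm{aff}}$, such that
$\Lie\cG_{\Xaff}\simeq\mathbf R$ canonically. For every arc $c$ we have
$c^*\cG_{\Xaff}\simeq\cG_f$, where
$f=\sum_{\alpha\in\mathbb S}n_\alpha(c)f_{\theta_\alpha}$.
\end{thm}

\subsubsection{The blow-up}
All the $\cG^{\mathrm{st}}_I$ do occur in one family, along the same curves as
in \cite{BP21}, once the strata have been blown up.

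\begin{thm}\label{mainblow}
Let $\pi:\widetilde\bX\to\bX$ be obtained by blowing up the strict transforms
of the closures of the boundary strata, in order of increasing dimension.
There is a smooth affine group scheme $\widetilde\cG$ over $\widetilde\bX$ with
connected fibres such that:
\begin{enumerate}
\item $\pi_*\Lie\widetilde\cG\simeq\cR$;
\item for $\emptyset\ne I\subset S$, the restriction of $\widetilde\cG$ to the
lift of any standard arc of type $I$ is $\cG^{\mathrm{st}}_I$.
\end{enumerate}
\end{thm}

\subsection{The method and its sources}

Conjugation by a maximal torus $T$ grades $k[G]$ by the character group
$X(T)$. In all three theorems the group scheme is
\[
\cG=\underline{\Hom}_{\,\text{graded algebras}}(k[G],\cA),\qquad
\cA=\bigoplus_{\chi\in X(T)}
\cO\Bigl(\sum_i\lfloor\chi(\vt_i)\rfloor D_i\Bigr).
\]
This is visibly affine, and it commutes with every base change, so its
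restriction to a curve can be read off.

The ingredients have precedents. The algebra $\cA$ is the multigraded form of
Demazure's construction \cite{De,AH}. Schemes of torus-equivariant maps, and
their contraction to a fixed locus, are familiar from attractors and the
interpolation of Drinfeld and Gaitsgory \cite{DG}. The smoothness argument is
the usual one for fixed points of a linearly reductive group
\cite[A.8.10]{CGP}. The idea of viewing a parahoric as a group of equivariant
maps comes from \cite{BS}. What we add is the observation that the $T$-scheme
$\Spec\cA$, which exists globally without further choices, can replace the
Galois cover. No result of \cite{BS,BP21,BP24,BP26} is used in the proofs.

\section{Preliminaries}

\subsection{Lie data}\label{lie}
Fix $T\subset B\subset G$, with Weyl group $W$, root groups
$u_r:\mathbb G_a\xrightarrow{\sim}U_r$, and root decomposition
$\gfr=\tfr\oplus\bigoplus_r\gfr_r$. Since $G$ is simply connected, the
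cocharacter group $Y(T)$ is the coroot lattice.

If $T$ acts on an affine $k$-scheme $Z$, we say that $a\in k[Z]$ has degree
$\chi$ when $a(t\cdot x)=\chi(t)a(x)$. On $G$ the action is always by
conjugation. The coordinate on $U_r$ then has degree $r$, and $k[T]$ lies in
degree $0$.

The big cell $\Omega\subset G$ is equivariantly isomorphic to
$\prod_{r<0}U_r\times T\times\prod_{r>0}U_r$. It is the non-vanishing locus of
a function $\delta\in k[G]$ of degree $0$. Indeed, let $v$ be a highest weight
vector of a simple module with regular highest weight, and let $\delta(g)$ be
the coefficient of $v$ in $gv$.

\subsection{The apartment}
Put $E=Y(T)\otimes\mathbb Q$. The vertices of $\alc$ are $\theta_{\alpha_0}=0$
and $\theta_\alpha=\omega_\alpha^\vee/c_\alpha$ for $\alpha\in S$. Here the
$\omega^\vee_\alpha$ are the fundamental coweights and $\sum c_\alpha\alpha$ is
the highest root. Each root maps $\alc$ into $[0,1]$ or into $[-1,0]$.

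For a root subsystem $\Psi\subset\Phi$, let $W(\Psi)$ be its Weyl group and
$Q^\vee(\Psi)$ its coroot lattice. For $x\in E$ put
$\Psi_x=\{r\in\Psi: r(x)\in\ZZ\}$. The stabilizer of a point in the affine
Weyl group $Q^\vee(\Psi)\rtimes W(\Psi)$ is generated by the reflections it
contains \cite[V.3.3, VI.2.1]{Bo}. Taking linear parts gives
\begin{equation}\label{stab}
w\in W(\Psi),\quad wx-x\in Q^\vee(\Psi)\quad\Longrightarrow\quad
w\in W(\Psi_x).
\end{equation}
We need the same statement for several points of one closed alcove.

\begin{lem}\label{alcove}
Let $x_1,\dots,x_m\in E$. Suppose that each $r\in\Psi$ maps all the $x_i$ into
one interval $[q_r,q_r+1]$ with $q_r\in\ZZ$. If $w\in W(\Psi)$ and
$wx_i-x_i\in Q^\vee(\Psi)$ for all $i$, then
$w\in W(\Psi_{x_1}\cap\dots\cap\Psi_{x_m})$.
\end{lem}

\begin{proof}
We use induction on $m$. Put $\Psi'=\Psi_{x_1}$. By \eqref{stab} we have
$w\in W(\Psi')$, which settles $m=1$.

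Let $i\ge2$ and $y=x_i-x_1$. By \eqref{stab} again, $w\in W(\Psi_y)$. Let $N$
be the group generated by the coroots of those $r\in\Psi$ with $r(y)=\pm1$. For
such a root $r(x_1)$ is an endpoint of $[q_r,q_r+1]$, so
$N\subset Q^\vee(\Psi')$.

The coset $y+N$ is stable under the reflection $s_r$ for every $r\in\Psi_y$.
If $r(y)=0$, then $s_r$ fixes $y$ and permutes the generators of $N$. Otherwise
$r(y)=\pm1$, and $s_r$ moves each point of $y+N$ by an integer multiple of
$r^\vee\in N$. Hence $wy-y\in Q^\vee(\Psi')$.

So the $m-1$ points $x_i-x_1$ satisfy the hypotheses for $\Psi'$. Since
$\Psi'_{x_i-x_1}=\Psi_{x_1}\cap\Psi_{x_i}$, induction finishes the proof.
\end{proof}

\subsection{Bruhat--Tits group schemes}\label{bt}
Let $A\supset k$ be a discrete valuation ring with uniformizer $z$ and fraction
field $K$. Let $f:\Phi\to\ZZ$ be concave, for instance a sum of functions
$f_\theta$. The group scheme $\cG_f$ of \cite[\S4.6]{BT} is the smooth affine
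$A$-group scheme, with connected fibres and generic fibre $G_K$, for which
\begin{equation}\label{cell}
\bigl((a_r)_{r<0},\,t,\,(a_r)_{r>0}\bigr)\longmapsto
\prod_{r<0}u_r(z^{f(r)}a_r)\cdot t\cdot\prod_{r>0}u_r(z^{f(r)}a_r)
\end{equation}
extends to an open immersion of
$\Omega_f=\mathbb A_A^{\Phi^-}\times_A T_A\times_A\mathbb A_A^{\Phi^+}$ into
$\cG_f$. These properties determine it. Indeed, such a scheme is normal and
the complement of $G_K\cup\Omega_f$ has codimension at least two, so its
coordinate ring is $K[G]\cap A[\Omega_f]$. We use only this characterization,
and not the existence theorem.

For $\emptyset\ne\mathbb I\subset\mathbb S$, the parahoric group scheme
$\cG_{\mathbb I}$ is $\cG_{f_\theta}$ for any $\theta$ in the open facet with
vertices $\theta_\alpha$, $\alpha\in\mathbb I$. For $I\subset S$ one puts
$\cG_I^{\mathrm{st}}=\cG_{I\cup\{\alpha_0\}}$. Thus
\begin{equation}\label{st}
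\cG^{\mathrm{st}}_I=\cG_{f_{\sigma_I}},\qquad\text{where }
\sigma_I=\frac1{\ell+1}\sum_{\alpha\in I}\theta_\alpha\in\alc .
\end{equation}
For every root $r$ we have $|r(\sigma_I)|<1$, and $r(\sigma_I)\neq0$ exactly
when the support of $r$ meets $I$.

\section{A Bruhat--Tits group scheme from a graded algebra}

\subsection{The algebra $\cA$}
Let $X$ be any $k$-scheme. For $1\le i\le m$, let $\cO(D_i)$ be a line bundle
with a section $s_i$, and let $\vt_i\in E$. The main example comes from
effective Cartier divisors $D_i$. We allow $s_i$ to vanish, so that the data
can be pulled back along any morphism. The boundary is the union of the zero
loci of the $s_i$.

For $\chi,\psi\in X(T)$ put
\[
L_\chi=\bigotimes_i\cO(D_i)^{\otimes\lfloor\chi(\vt_i)\rfloor},\qquad
\varepsilon_i(\chi,\psi)=\lfloor(\chi+\psi)(\vt_i)\rfloor
-\lfloor\chi(\vt_i)\rfloor-\lfloor\psi(\vt_i)\rfloor\in\{0,1\}.
\]
Multiplication by $\prod_i s_i^{\varepsilon_i(\chi,\psi)}$ maps
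$L_\chi\otimes L_\psi$ to $L_{\chi+\psi}$. This makes
$\cA=\bigoplus_\chi L_\chi$ a commutative graded $\cO_X$-algebra with
$L_0=\cO_X$. For $\Spec R\to X$, let $\cA_R$ be the graded $R$-algebra obtained
by pull-back.

For an affine $T$-scheme $Z$ of finite type over $k$, define
\[
Z_\cA(R)=\{\text{degree-preserving $k$-algebra homomorphisms }
k[Z]\to\cA_R\}\subset Z(\cA_R).
\]
This is functorial in $Z$. It commutes with products in $Z$ and with any base
change on $X$.

\begin{lem}\label{smooth}
The functor $Z_\cA$ is a scheme, affine and of finite presentation over $X$.
It is smooth over $X$ if $Z$ is smooth. Off the boundary it is canonically
$Z\times X$.
\end{lem}

\begin{proof}
Present $k[Z]$ by finitely many homogeneous generators, of degrees $\chi_j$,
and finitely many homogeneous relations. Then $Z_\cA$ is the closed subscheme
of the total space of $\bigoplus_jL_{\chi_j}$ on which the relations hold.

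Let $Z$ be smooth, let $\mathfrak a\subset R$ be an ideal of square zero, and
let $\varphi\in Z_\cA(R/\mathfrak a)$. By the smoothness of $Z$, we can lift
$\varphi$ to an algebra homomorphism $\rho:k[Z]\to\cA_R$, possibly not graded.
For homogeneous $a$, write $\rho(a)=\rho_0(a)+\rho'(a)$, where $\rho_0(a)$ is
the component of degree $\deg a$. Since $\varphi$ is graded,
$\rho'(a)\in\mathfrak a\cA_R$. So for homogeneous $a$ and $b$,
\[
\rho(ab)=\rho_0(a)\rho_0(b)+\rho_0(a)\rho'(b)+\rho'(a)\rho_0(b).
\]
The last two terms have no component of degree $\deg a+\deg b$. Hence
$\rho_0$, extended linearly, is a graded algebra homomorphism lifting
$\varphi$. This proves smoothness.

Off the boundary, the sections $e_\chi=\prod_is_i^{\lfloor\chi(\vt_i)\rfloor}$
identify $\cA_R$ with the group algebra $R[X(T)]$. Composing with
$e_\chi\mapsto1$ gives a bijection $Z_\cA(R)\to Z(R)$. Its inverse sends $x$ to
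the homomorphism $a\mapsto a(x)e_{\deg a}$.
\end{proof}

\subsection{The group scheme and its fibres}
Put $\cG=G_\cA$. Since $T$ acts by group automorphisms, the comultiplication,
antipode and counit of $k[G]$ preserve degrees. So $\cG(R)$ is a subgroup of
$G(\cA_R)$, and $\cG$ is a smooth affine group scheme over $X$.

\begin{lem}\label{conn}
If all the $\vt_i$ lie in $\alc$, the geometric fibres of $\cG$ are connected.
\end{lem}

\begin{proof}
We may take $X=\Spec\kappa$ with $\kappa$ algebraically closed. Discarding the
indices with $s_i\neq0$ does not change $\cA$ up to isomorphism, so assume that
all the $s_i$ are $0$. Choose $d\ge1$ with $d\vt_i\in Y(T)$ for all $i$, and put
\[
h(\chi)=d\sum_i\bigl(\chi(\vt_i)-\lfloor\chi(\vt_i)\rfloor\bigr)\in\ZZ_{\ge0},
\qquad M=h^{-1}(0)=\{\chi:\chi(\vt_i)\in\ZZ\text{ for all }i\}.
\]
We have $h(\chi)+h(\psi)-h(\chi+\psi)=d\sum_i\varepsilon_i(\chi,\psi)$.
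Trivializing the $\cO(D_i)$ therefore gives a basis $(e_\chi)$ of $\cA_\kappa$
with
\[
e_\chi e_\psi=
\begin{cases}
e_{\chi+\psi}&\text{if }h(\chi+\psi)=h(\chi)+h(\psi),\\
0&\text{otherwise.}
\end{cases}
\]
Hence $e_\chi\mapsto\tau^{h(\chi)}e_\chi$ is a graded algebra homomorphism
$\cA_\kappa\to\cA_{\kappa[\tau]}$. Composing with it joins any point of
$\cG(\kappa)$, by an affine line, to a point with values in the subalgebra
$\kappa[M]\subset\cA_\kappa$.

Through $e_\chi\mapsto1$, graded homomorphisms $k[G]\to R[M]$ correspond to
the points of $G(R)$ that kill all homogeneous functions of degree outside $M$.
These points form the centralizer $H\subset G_\kappa$ of the subgroup scheme
$F=\bigcap_{\chi\in M}\ker\chi$ of $T_\kappa$. So we have a morphism $H\to\cG$
whose image meets every connected component. It remains to show that $H$ is
connected.

Let $g\in H(\kappa)$ lie in the Bruhat cell of $w\in W$. This cell is
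$T$-equivariantly the product of a coset $n_wT$ and some root groups, so each
factor of $g$ centralizes $F$. For a factor $u_r(a)$ with $a\ne0$, this means
$r\in M$. For the factor in $n_wT$, it means that $\chi\circ w-\chi\in M$ for
all $\chi$, that is, $w\vt_i-\vt_i\in Y(T)=Q^\vee(\Phi)$ for all $i$. By Lemma
\ref{alcove}, $w$ is a product of reflections $s_r$ with $r\in\Phi\cap M$. Each
of these has a representative in $\langle U_r,U_{-r}\rangle$. Thus $H(\kappa)$
is generated by its connected subgroups $T(\kappa)$ and $U_r(\kappa)$,
$r\in\Phi\cap M$.
\end{proof}

\begin{thm}\label{general}
Let the $\vt_i$ be rational points of $\alc$. Then $\cG=G_\cA$ is a smooth
affine $X$-group scheme with connected fibres, equal to $G\times X$ off the
boundary. Its formation commutes with base change. Moreover:
\begin{enumerate}
\item $\Lie\cG=(\tfr\otimes\cO_X)\oplus\bigoplus_r\gfr_r\otimes L_r$, as a Lie
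subalgebra of $\gfr\otimes\cA$;
\item multiplication is an open immersion
$\prod_{r<0}L_r\times_X T_X\times_X\prod_{r>0}L_r\to\cG$, where $L_r$ denotes
the total space;
\item if $c:\Spec A\to X$ is an arc and $n_i$ is the valuation of $c^*s_i$,
then $c^*\cG\simeq\cG_f$ with $f=\sum_in_if_{\vt_i}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{smooth} and \ref{conn}, only the numbered assertions remain.

(1) Let $\mathfrak m\subset k[G]$ be the ideal of the identity. The Lie algebra
of the functor $R\mapsto G(\cA_R)$ is
$\gfr\otimes\cA_R=\Hom_k(\mathfrak m/\mathfrak m^2,\cA_R)$. That of the subgroup
functor $\cG$ consists of the degree-preserving maps. Now
$\mathfrak m/\mathfrak m^2$ is the sum of $\tfr^*$ in degree $0$ and the
$\gfr_r^*$ in degree $r$.

(2) Since $k[\Omega]=k[G][\delta^{-1}]$ and $\delta$ has degree $0$, the
subfunctor $\Omega_\cA\subset\cG$ is the open subscheme where the function
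$\varphi\mapsto\varphi(\delta)\in R$ is invertible. Apply $Z\mapsto Z_\cA$ to
the product decomposition of $\Omega$ in \S\ref{lie}, using $(U_r)_\cA=L_r$
and $T_\cA=T_X$.

(3) By base change we may take $X=\Spec A$. Over $K$ the line $L_r$ has the
basis $e_r=\prod_is_i^{\lfloor r(\vt_i)\rfloor}$ used in Lemma \ref{smooth}.
Over $A$ it has the basis $z^{f(r)}e_r$. In these bases the open immersion (2)
is generically the map \eqref{cell}. So $\cG$ has the properties that
characterize $\cG_f$.
\end{proof}

\section{The group scheme on the wonderful compactification}

We recall the structure of $\bX$; see \cite{DP}, and \cite[\S6.1]{BK} for
arbitrary characteristic. The variety $\bX$ is smooth, and $\bX\setminus\Gad$
is the union of the smooth $G\times G$-stable divisors $D_\alpha$. It is
covered by the translates of an open cell
$\bX_0\simeq U^-\times U\times\mathbf Y_0$. Here
$\mathbf Y_0=\Spec k[x_\alpha:\alpha\in S]$, and $D_\alpha\cap\bX_0$ is defined
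by $x_\alpha=0$.

\begin{proof}[Proof of Theorem \ref{mainX}]
Apply Theorem \ref{general} to the divisors $D_\alpha$ and the points
$\vt_\alpha$. This gives $\cG_\bX$ with properties (1) and (2).

Now let $\vt_\alpha=\theta_\alpha/(\ell+1)=\sigma_{\{\alpha\}}$. The assertion
on arcs of type $\{\alpha\}$ follows from \eqref{st}. It remains to compare
\eqref{R} with the definition of $\cR$ in \cite[\S3]{BP21}.

There one adjoins roots $y_\alpha$ with $y_\alpha^{N_\alpha}=x_\alpha$, where
$N_\alpha$ is a certain positive multiple of $(\ell+1)c_\alpha$. For
$r=\sum b_\alpha\alpha$ one rescales $\gfr_r$ by $\prod y_\alpha^{b_\alpha}$.
The sections of $\cR$ on $\mathbf Y_0$ are the elements of
$\gfr\otimes k[x_\alpha^{\pm1}]$ that have no poles after this rescaling. So
their $\tfr$-part is $\tfr\otimes k[x_\alpha]$, and a monomial
$\prod x_\alpha^{p_\alpha}$ is allowed in the $\gfr_r$-part exactly when
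$N_\alpha p_\alpha+b_\alpha\ge0$ for all $\alpha$. Since
$|b_\alpha|\le c_\alpha<N_\alpha$, this says that $p_\alpha\ge1$ if
$b_\alpha<0$, and $p_\alpha\geq0$ otherwise. That is the condition
$p_\alpha\ge-\lfloor r(\vt_\alpha)\rfloor$.

On $\bX$, the bundle $\cR$ is trivial over $\Gad$ and is pulled back from
$\mathbf Y_0$ over $\bX_0$. Hence it agrees with $\cR_\vt$ on $\Gad\cup\bX_0$.
The complement has codimension at least two, so the two bundles agree on $\bX$.
\end{proof}

\begin{rem}\label{unique}
Over a smooth variety, a smooth affine model of $G$ is determined by its
restrictions to the local rings of codimension one. Indeed, its total space is
normal, so functions extend across the preimage of a subset of codimension two.
Thus $\cG_\bX$ is the same group scheme that a Kawamata cover produces from the
same data in codimension one.
\end{rem}

\section{The group scheme on the loop group embedding}

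We use the following facts from \cite[Theorem 5.1, Proposition 5.3]{So}, as in
\cite[\S5]{BP21}. The ind-scheme $\Xaff$ is covered by the translates of an
open cell $\mathcal U\times\mathbf Y_0^{\mathrm{aff}}\times\mathcal U^-$, where
$\mathbf Y_0^{\mathrm{aff}}\simeq\mathbb A^{\ell+1}$. The complement of
$\Gad^{\mathrm{aff}}$ is the union of translation-stable divisors $D_\alpha$,
$\alpha\in\mathbb S$. On the cell these are cut out by the coordinates of
$\mathbb A^{\ell+1}$. In particular each $D_\alpha$ is Cartier, and gives a
line bundle with a section.

The bundle $\mathbf R$ of \eqref{R} is trivial over $\Gad^{\mathrm{aff}}$. On
the cell it is the pull-back of the bundle on $\mathbb A^{\ell+1}$ whose lattice
along the hyperplane of $\alpha$ is the parahoric Lie algebra of
$\theta_\alpha$. This is the prescription for $\mathbf R$ in \cite{BP21}.

\begin{proof}[Proof of Theorem \ref{mainaff}]
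For each morphism $\Spec R\to\Xaff$, pull back the line bundles $\cO(D_\alpha)$
with their sections, and apply Theorem \ref{general} with
$\vt_\alpha=\theta_\alpha$. The resulting group schemes are compatible with
base change, so they form a group scheme over $\Xaff$. Its properties are
those listed in Theorem \ref{general}.
\end{proof}

Restriction to the closure $\mathbf Y^{\mathrm{aff}}$ of the maximal torus
gives a group scheme there, with the same description along arcs.

\section{Parahorics along the deeper strata}

We first show that the correction in Theorems \ref{mainX} and \ref{mainaff}
cannot be avoided. Fix one standard arc of each type in $\bX$ and in
$\mathbf Y_0^{\mathrm{aff}}$.

\begin{prop}\label{nogo}
Let $k$ have characteristic zero.
\begin{enumerate}
\item Let $I\subset S$ with $|I|\ge2$. No Lie algebra bundle on $\bX$ with
fibre $\gfr$ over $\Gad$ restricts to $\Lie\cG_J^{\mathrm{st}}$ on the arc of
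type $J$ both for $J=I$ and for every singleton $J\subset I$.
\item Let $\alpha\in S$. No Lie algebra bundle on $\mathbf Y_0^{\mathrm{aff}}$
with fibre $\gfr$ over the open torus restricts to $\Lie\cG_{\mathbb J}$ on the
arc of type $\mathbb J$ for every non-empty
$\mathbb J\subset\{\alpha_0,\alpha\}$.
\end{enumerate}
Hence no smooth group scheme satisfies \cite[Theorem 1.1]{BP21} as printed when
$\ell\ge2$, or \cite[Theorem 1.2]{BP21} as printed for any $\ell$.
\end{prop}

\begin{proof}
Suppose that $\mathcal L$ is such a bundle. The discriminant of its Killing
form is a section of $(\det\mathcal L)^{-2}$ which vanishes only on the
boundary. Its order on a standard arc is the sum of its multiplicities along
the divisors that the arc meets. So this order is additive in the type of the
arc.

The Killing form of $\gfr$ pairs $\gfr_r$ with $\gfr_{-r}$. The discriminant of
$\Lie\cG_{f_\theta}$ therefore has order
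\[
\nu(\theta)=\sum_{r\in\Phi}\bigl(f_\theta(r)+f_\theta(-r)\bigr)
=\#\{r\in\Phi:r(\theta)\notin\ZZ\}.
\]

In (1), additivity gives
$\nu(\sigma_I)=\sum_{\alpha\in I}\nu(\sigma_{\{\alpha\}})$. The left side counts
once each root whose support meets $I$. The right side counts each such root at
least once, and the highest root $|I|$ times. This is a contradiction.

In (2), additivity gives
$\nu(\theta_\alpha/2)=\nu(0)+\nu(\theta_\alpha)=\nu(\theta_\alpha)$. But a root
that is non-integral at $\theta_\alpha$ is non-integral at $\theta_\alpha/2$,
and the highest root is non-integral only at $\theta_\alpha/2$. This is again a
contradiction.
\end{proof}

The obstruction is that the integer part of a sum need not be the sum of the
integer parts. On $\widetilde\bX$ each stratum has its own divisor, so we can
add the points before taking integer parts.

\begin{proof}[Proof of Theorem \ref{mainblow}]
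Over each translate of $\bX_0$, the map $\pi$ is given by the barycentric
subdivision of the cone of $\mathbf Y_0=\mathbb A^\ell$. So $\widetilde\bX$ is
smooth, it has one boundary divisor $E_I$ for each non-empty $I\subset S$, and
$\pi^*D_\alpha=\sum_{I\ni\alpha}E_I$. Each ordering
$\alpha_1,\dots,\alpha_\ell$ of $S$ gives a chart with coordinates $v_j$, in
which $x_{\alpha_j}=v_jv_{j+1}\cdots v_\ell$ and $v_j=0$ defines
$E_{\{\alpha_1,\dots,\alpha_j\}}$. Let $\widetilde\cG$ be the group scheme of
Theorem \ref{general} for the divisors $E_I$ and the points $\sigma_I$.

(1) For $r>0$ we have $L_r=\cO$. For $r<0$ we have $L_r=\cO(-\sum E_I)$, where
$I$ runs over the subsets that meet the support of $r$. Now
$\pi_*\cO=\cO$. The pull-back of a local function on $\bX$ vanishes on all these
$E_I$ exactly when the function vanishes on $D_\alpha$ for every $\alpha$ in
the support of $r$. Hence $\pi_*\Lie\widetilde\cG=\cR$.

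(2) Given a standard arc of type $I$, order $S$ so that $I$ comes first. Along
the arc, $v_j$ has order $1$ for $j=|I|$ and order $0$ otherwise. So the lifted
arc has contact order $1$ with $E_I$ and misses the other divisors. Conclude by
Theorem \ref{general}(3) and \eqref{st}.
\end{proof}

\begin{rem}
The alcove hypothesis in Lemma \ref{conn} cannot simply be dropped. Take $G$ of
type $G_2$, the two axes in $X=\mathbb A^2$, and $\vt_i=\omega_i^\vee/2$. At the
origin $M=2X(T)$, which contains no root. By the Bruhat decomposition,
$H(\kappa)$ lies in the normalizer of $T$ and contains a representative of
$-1\in W$. So $H$ is disconnected. Setting $\tau=0$ retracts the fibre of $\cG$
onto $H$, so that fibre is disconnected too. By Remark \ref{unique}, there is no
other smooth affine model with the same data in codimension one. Some
restriction on the points therefore seems necessary in the general statements
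\cite[Theorem 1.3]{BP24} and \cite[Theorem 1.2]{BP26}, which assert both
affineness and connected fibres. The wonderful embeddings are not affected.
\end{rem}

\end{document}
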